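\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}[1]{\mathbb{F}_{#1}}
\newcommand{\psl}[1]{\mathrm{PSL}_2(#1)}
\newcommand{\spl}[1]{\mathrm{SL}_2(#1)}
\newcommand{\an}[1]{\left\langle{#1}\right\rangle}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bw}{\mathbf{w}}

\title{Efficient presentations of the groups $\mathrm{PSL}_2(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime power $q$ we show that $\psl{q}$ has a presentation with two generators and three relations. When $q$ is odd this attains Schur's lower bound, so that all of the groups $\psl{p^n}$ with $p$ an odd prime are efficient. This was previously known for $n=1$ and for finitely many other values of $p^n$.
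\end{abstract}
\maketitle

\section{Introduction}

For a finite group $G$ presented with $d$ generators and $r$ relations, Schur \cite{schur} showed that $r-d$ is at least the minimal number of generators of the multiplier $H_2(G,\Z)$. The group is called \emph{efficient} if it has a presentation for which equality holds. Not every finite group is efficient (Swan \cite{swan}), and it is a long-standing question whether every finite simple group is. In this article we consider the groups $\psl{q}$. When $q$ is odd the multiplier is cyclic and nontrivial, so the question asks for a presentation with one more relation than generators.

Our main theorem (Theorem \ref{thm:main}) states that \emph{for every prime power $q$ the group $\psl{q}$ has a presentation with two generators and three relations}. It follows that $\psl{q}$ is efficient for all odd $q$, and that it is efficient on a generating set of minimal size (Corollary \ref{cor:main}).

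When $q$ is prime the result is due to Sunday \cite{sunday}, and Campbell and Robertson \cite{cr:sl2p} went on to present $\spl{p}$ with two generators and two relations. The problem for general $q$ was taken up by Williams \cite{williams} and by Campbell, Robertson and Williams \cite{crw}. Starting from the presentations of Todd \cite{todd}, they obtained $r-d\leq 6$ for odd $q$, $r-d\leq 4$ for $q\equiv 3\pmod 4$, and $r-d\leq 2$ for even $q$, with better bounds for special values of $q$. As far as we know these have remained the best general bounds. Individual groups have been shown to be efficient by machine computation, including all simple groups $\psl{q}$ of order at most five million (\cite{cr:small}, \cite{chrr:nice}, \cite{chrr:million}, \cite{chrr:five}). Guralnick, Kantor, Kassabov and Lubotzky \cite{gkkl:proficient} proved that $\psl{q}$ attains Schur's bound in the category of profinite presentations. They also record that the $\psl{p}$ were the only infinite family of simple groups known to be efficient.

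We now describe the method. The group $\psl{q}$ is generated by a translation $a$, a dilation $t$ and an involution $w$. As in \cite{crw} and \cite{gkkl:quant}, a three-term relation among the conjugates of $a$ under $\an{t}$ reduces their commutativity to that of a single pair; this argument is Baumslag's \cite{baumslag}. The conjugates then generate a module over a ring which maps onto $\F{q}$, but which is usually larger than $\F{q}$. In earlier presentations further relations are spent on cutting this ring down. We show in Section \ref{sec:atw} that the unwanted part of the module vanishes as soon as $w$ normalizes it, and we force this normalization with a relation which is needed anyway. The point is that, once one involution is available, a relation $y^2=1$ may be replaced by the statement that $y$ is conjugate to that involution by a word $g$, and the choice of $g$ can carry more information. We also use the device of \cite{sunday} and \cite{cr:sl2p}: an element which is a power of each of two generators is central.

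There are two constructions. Section \ref{sec:square} treats the fields in which $-1$ is a square. Section \ref{sec:nonsquare} treats $q\equiv 3\pmod 4$, where the stabilizer of a point of the projective line contains no involution. There we impose two three-term relations, chosen so that together they give both commutativity and generation by elements of orders $2$ and $3$. Both constructions need a suitable generator of the group of squares of $\F{q}$. We find one in the appendix, using a theorem of Booker, Cohen, Sutherland and Trudgian \cite{bcst}.

For even $q\geq 8$ the multiplier is trivial, and our presentation has one relation more than Schur's bound. We do not decide whether these groups are efficient. Nor do we prove, for this family, the stronger conjecture of Wilson \cite{wilson} that the universal cover of a finite simple group has a presentation with two generators and two relations. We make no attempt to keep the relations short.

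\subsection{Notation and conventions}
We write $x^y:=y^{-1}xy$. Throughout, $q$ is a power of the prime $p$ and $G:=\psl{q}$. We regard $G$ as a group of fractional linear maps in the variable $\xi$, and \emph{we compose maps from left to right}.

We let $S$ be the group of nonzero squares of $\F{q}$ and put $N:=|S|$, so that $|G|=qN(q+1)$. A generator $\theta$ of $S$ is called \emph{admissible} if $1-\theta\in S$ and if, in the case $q\equiv 3\pmod 4$, we also have $1-\theta+\theta^2\in S$.

\section{The elements $a$, $t$ and $w$}\label{sec:atw}

\emph{In Sections \ref{sec:atw}--\ref{sec:nonsquare} we assume that $N>6$, and we fix an admissible $\theta$ and a positive integer $k$ with $\theta^k=1-\theta$.} We put
\[
f:=X^k+X-1\in\Z[X].
\]
Every element of $\F{q}$ is a sum of two squares, so evaluation at $\theta$ maps $\Z[X]$ onto $\F{q}$. Hence $G$ is generated by
\[
\ba:\xi\mapsto \xi+1,\qquad \bt:\xi\mapsto\theta\xi,\qquad \bw:\xi\mapsto -1/\xi .
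\]

Since $N>6$ we have $q\geq 8$ and $q\neq 9$. Thus $\spl{q}$ is the universal central extension of $G$ (Schur \cite{schur}), and we will use this in the following form.

\begin{lem}\label{lem:schur}
A perfect central extension of $G$ is isomorphic either to $G$ or to $\spl{q}$. (For even $q$ these coincide.)
\end{lem}

\subsection{The subgroup $U$}
Given elements $a$ and $t$ of any group, we write
\[
a_i:=t^{-i}at^i,\qquad U:=\an{a_i\ |\ i\in\Z},\qquad B:=\an{a,t}=U\an{t}.
\]
For $P=\sum_i m_iX^i\in\Z[X,X^{-1}]$ we let $u(P):=\prod_i a_i^{m_i}$, the factors being taken in order of increasing $i$. For example, if $(a,t)=(\ba,\bt)$ then $u(P)$ is the translation by $P(\theta)$.

\begin{lem}\label{lem:baumslag}
Suppose that $a_0=a_1a_k=a_ka_1$.
\begin{enumerate}
\item $U$ is abelian. Thus $u:\Z[X,X^{-1}]\to U$ is a surjective homomorphism and $u(P)^t=u(XP)$. Its kernel is an ideal containing $f$.
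\item No nontrivial element of $U$ commutes with $t$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We follow \cite{baumslag}. By hypothesis $a_0$ commutes with $a_1$. Let $m\geq 1$ and suppose that $a_i$ commutes with $a_j$ whenever $|i-j|\leq m$. Then $a_k=a_1^{-1}a_0$ commutes with $a_{k+m}=a_{m+1}^{-1}a_m$. It also commutes with $a_m$, and therefore with $a_{m+1}$. Since $a_{m+1}$ commutes with $a_1$, it commutes with $a_0$. By induction $U$ is abelian, and the other statements follow.

(2) If $u(P)$ commutes with $t$ then $1=u((1-X)P)=u(X^kP)$, which is a conjugate of $u(P)$.
\end{proof}

The ideal generated by $f$ and one binomial need not be the whole kernel of evaluation at $\theta$. However, a single further polynomial is always enough.

\begin{lem}\label{lem:M}
Let $\Phi=X^m\pm 1$, where $m\geq 1$ is prime to $p$, and suppose that $\Phi(\theta)=0$. Then there exists $M\in\Z[X]$ such that $\Phi$, $f$ and $M$ generate the kernel of the map $\Z[X]\to\F{q}$, $X\mapsto\theta$.
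\end{lem}
\begin{proof}
Let $A:=\Z[X]/(\Phi,f)$ and let $\mathfrak{m}$ be the kernel of $A\to\F{q}$. We must show that $\mathfrak{m}$ is principal.

Suppose that $\mathfrak{m}$ properly contains a prime ideal $\mathfrak{q}$. Since $A$ is a finitely generated $\Z$-module, $A/\mathfrak{q}$ has characteristic zero. So $A/\mathfrak{q}\cong\Z[\zeta]$, where $\zeta$ is a complex root of unity with $1-\zeta=\zeta^k$. From $|\zeta|=|1-\zeta|=1$ we get $\zeta^6=1$. Hence $\theta^6=1$, contrary to $N>6$.

Thus $\mathfrak{m}$ is both a maximal and a minimal prime of the noetherian ring $A$, and so $A=A_{\mathfrak{m}}\times A'$ for some ring $A'$. Since $\Phi$ is separable modulo $p$, the ring $A/pA$ is a product of fields. Therefore $\mathfrak{m}A_{\mathfrak{m}}=pA_{\mathfrak{m}}$, and $\mathfrak{m}$ is generated by $(p,1)$.
\end{proof}

\subsection{Standard triples}
Let us call $(a,t,w)$ a \emph{standard triple} for a group $\Gamma$ if these three elements generate $\Gamma$ and satisfy
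\[
w^2=(wt)^2=(wa)^3=1,\qquad a_0=a_1a_k=a_ka_1.
\]
In this case $w$ inverts $t$. The triple $(\ba,\bt,\bw)$ is standard for $G$.

The next lemma will allow us to dispense with the relation $u(M)=1$.

\begin{lem}\label{lem:key}
Let $(a,t,w)$ be a standard triple for a perfect group $\Gamma$. Let $n\in U$, and suppose that $w$ normalizes $J:=\an{t^{-i}nt^i\ |\ i\in\Z}$. Then $n=1$.
\end{lem}
\begin{proof}
Modulo the normal closure of $a$ we have $w^2=w^3=1$. The quotient is therefore cyclic, generated by $t$, and being perfect it is trivial. So $a$ normally generates $\Gamma$.

The subgroup $J$ is normalized by $t$ and $w$ and is centralized by $a$. Hence $J$ is normal, and its centralizer is a normal subgroup containing $a$. Thus $n$ is central, and $n=1$ by Lemma \ref{lem:baumslag} (2).
\end{proof}

We will identify $G$ by means of the Bruhat decomposition. The following is a form of the classical presentation of $\psl{q}$ (\cite{todd}; see also Cohn \cite{cohn}).

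\begin{lem}\label{lem:bruhat}
Let $(a,t,w)$ be a standard triple for $\Gamma$, and suppose that $u(P)=1$ whenever $P(\theta)=0$. If $q\equiv 1\pmod 4$, suppose also that $wu(Q)w\in BwB$ for some $Q$ such that $Q(\theta)$ is a nonsquare. Then $t^N$ is central in $\Gamma$ and $|\Gamma/\an{t^N}|\leq |G|$.
\end{lem}
\begin{proof}
Since $\theta^N=1$, the element $t^N$ commutes with $a$. As $w$ inverts $t^N$, it also commutes with $waw$, and hence with $w=a(waw)a$. So $t^N$ is central, and we may now assume that $t^N=1$.

For $\alpha\in\F{q}$ put $u_\alpha:=u(P)$, where $P(\theta)=\alpha$. Let $\Sigma$ be the set of those $\alpha\in\F{q}^\times$ for which $wu_\alpha w\in BwB$. Then $1\in\Sigma$, since $waw=a^{-1}wa^{-1}$. Taking inverses and conjugating by $t$, we see that $\Sigma$ is stable under multiplication by $-1$ and by $\theta$. If $q\not\equiv 1\pmod 4$ these two elements generate $\F{q}^\times$, and otherwise $\Sigma$ contains a nonsquare by hypothesis. In either case $\Sigma=\F{q}^\times$.

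It follows that $wBw\subset B\cup BwB$. So $B\cup BwB$ is a subgroup, and it equals $\Gamma$. Finally, $|U|\leq q$, $|B|\leq qN$ and $BwB=BwU$, which gives $|\Gamma|\leq qN(q+1)$.
\end{proof}

\section{The case in which $-1$ is a square}\label{sec:square}

In this section $q$ is even or $q\equiv 1\pmod 4$. Put $e:=N$ in the first case and $e:=N/2$ in the second, so that $\theta^e=-1$. Let $M$ be given by Lemma \ref{lem:M} for $\Phi=X^e+1$. Let $\gamma\in\F{q}$ be a square root of $\theta$. Note that $\gamma$ is a nonsquare when $q$ is odd, since $\gamma$ then has order $q-1$.

\subsection{The presentation}
In the free group on $c$ and $t$ we define the words
\[
a:=t^{k-1}c^{-1}t^{-1}ct^{-k},\quad \epsilon:=t^e,\quad \rho:=\epsilon^{-1}a,\quad \tau:=c\rho^{-1},\quad \sigma:=\tau t.
\]
If $q$ is odd, choose $P\in\Z[X]$ with $1+2P(\theta)=\gamma$ and let $b:=u(P)$. If $q$ is even, choose $j$ with $\theta^j=\gamma$ and let $b:=t^j$. Then put
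\[
n:=u(M),\qquad \rho_1:=\rho^b,\qquad \rho_2:=\rho_1n .
\]
We define
\begin{equation}\label{eq:H1}
H:=\an{c,t\ \left|\ \rho^2=1,\quad \tau^\epsilon=\rho^c,\quad \sigma=\rho_1^{\sigma\rho_2}\right.}.
\end{equation}

\begin{lem}\label{lem:pi}
There is a surjection $\pi:H\to G$ with $\pi(c)=\bw\ba$ and $\pi(t)=\bt$.
\end{lem}
\begin{proof}
We evaluate the words above at $c=\bw\ba$, $t=\bt$. The word $t^{-k}at^k=t^{-1}(t^{-1})^c$ takes the value $\bt^{-1}\bt^{\ba}=(\ba^{\bt})^{-1}\ba$, which is the translation by $1-\theta=\theta^k$. So $a$ takes the value $\ba$, and $n$ takes the value $1$. The words $\epsilon$, $\rho$, $\tau$ and $\sigma$ become the maps which send $\xi$ to
\[
-\xi,\qquad 1-\xi,\qquad 1/\xi,\qquad \theta/\xi
\]
respectively, while $\rho_1$ and $\rho_2$ both become $\xi\mapsto\gamma-\xi$.

The maps $\xi\mapsto 1-1/\xi$ and $\xi\mapsto\gamma-\gamma^2/\xi$ have order $3$. They are the values of $\tau\rho$ and $\sigma\rho_1$. So in $G$ we have $\rho^c=\rho\tau\rho\tau\rho=\tau=\tau^\epsilon$ and $\rho_1^{\sigma\rho_2}=\rho_1\sigma\rho_1\sigma\rho_1=\sigma$. Thus the relations hold, and the image contains $\ba$, $\bt$ and $\bw$.
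\end{proof}

\subsection{Consequences of the relations}

\begin{lem}\label{lem:first}
In $H$ we have:
\begin{enumerate}
\item $\tau^2=\sigma^2=1$ and $t^\tau=t^{-1}$.
\item $c^3=\epsilon^2$, and this element is central.
\item $a_0=a_1a_k$.
\end{enumerate}
Furthermore, $H$ is perfect.
\end{lem}
\begin{proof}
(1) By the second and third relations, $\tau$ and $\sigma=\tau t$ are conjugates of $\rho$, and $\rho^2=1$.

(2) We have $c=\tau\rho$, and $\tau^\epsilon=\tau\epsilon^2$ by (1). So the second relation reads $\tau\epsilon^2=\rho\tau\rho\tau\rho$; that is, $\epsilon^2=c^3$. This element is a power of each generator.

(3) By the definition of $a$, and since $a=\epsilon\rho$,
\[
a_k=t^{-1}(t^{-1})^{\tau\rho}=t^{-1}t^{\rho}=t^{-1}t^{a}=a_1^{-1}a_0 .
\]

In the abelianization, (3) gives $a=1$, and $\tau=\rho=\sigma$ gives $t=1$. Then $\rho=\epsilon^{-1}a=1$ and $c=\tau\rho=1$.
\end{proof}

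Now let $\bar{H}:=H/\an{\epsilon^2}$ and put $w:=\tau\epsilon$.

\begin{lem}\label{lem:second}
The triple $(a,t,w)$ is standard for $\bar{H}$, and $\epsilon$ inverts every element of $U\subset\bar{H}$.
\end{lem}
\begin{proof}
In $\bar{H}$ we have $\epsilon^2=\rho^2=1$. So $\epsilon$ inverts $a=\epsilon\rho$, and hence it inverts each $a_i$. Conjugating $a_0=a_1a_k$ by $\epsilon$ and taking inverses gives $a_0=a_ka_1$. Since $w$ and $wt$ lie in $\tau\an{t}$, their squares are trivial. Also $wa=\tau\rho=c$. So $(wa)^3=1$, and $a$, $t$, $w$ generate $\bar{H}$. The last statement follows because $U$ is abelian.
\end{proof}

\begin{lem}\label{lem:third}
In $\bar{H}$ we have $n=(\sigma\rho_2)^3=1$.
\end{lem}
\begin{proof}
The coset $\epsilon U$ contains $\rho$ and is stable under conjugation by $B$. So it contains $\rho_1$ and $\rho_2$. By Lemma \ref{lem:second}, each element of this coset has trivial square and inverts $U$. The third relation therefore reads $\sigma=\rho_2\sigma\rho_1\sigma\rho_2$, or $\rho_1=\sigma\rho_2\sigma\rho_2\sigma$. Hence
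\[
n=\rho_1\rho_2=(\sigma\rho_2)^3 .
\]
In particular $n$ commutes with $\sigma\rho_2$. As $\rho_2$ inverts $n$, so does $\sigma$. Since $\sigma$ also inverts $t$, it normalizes $J=\an{t^{-i}nt^i\ |\ i\in\Z}$. The same is then true of $w\in\sigma\an{t}$, and $n=1$ by Lemma \ref{lem:key}.
\end{proof}

\begin{prop}\label{prop:square}
The map $\pi:H\to G$ is an isomorphism.
\end{prop}
\begin{proof}
In $\bar{H}$, the kernel of $u$ contains $f$, $X^e+1$ and $M$, by Lemmas \ref{lem:baumslag}, \ref{lem:second} and \ref{lem:third}. By the choice of $M$, it contains every polynomial which vanishes at $\theta$.

Write $\rho_2=\epsilon u(Q)$ in $\bar{H}$. Applying $\pi$ shows that $Q(\theta)=\gamma$. We have $\sigma\rho_2=wtu(Q)$, and so $(\sigma\rho_2)^3=1$ implies that $wu(Q)w\in BwB$. By Lemma \ref{lem:bruhat}, $t^N$ is central in $\bar{H}$ and $\pi$ induces an isomorphism $\bar{H}/\an{t^N}\cong G$.

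If $q$ is odd then $t^N=\epsilon^2$, and so $\bar{H}\cong G$. If $q$ is even the same conclusion follows from Lemma \ref{lem:schur}. Thus $H$ is a perfect central extension of $G$. It contains the noncentral involution $\rho$, whereas for odd $q$ the only involution of $\spl{q}$ is central. The result follows from Lemma \ref{lem:schur}.
\end{proof}

\section{The case $q\equiv 3\pmod 4$}\label{sec:nonsquare}

In this section $N$ is odd. We may therefore assume that \emph{$k$ is divisible by $4$}. Since $\theta$ is admissible, there is an integer $l$ with
\[
\theta^l=\frac{1-\theta+\theta^2}{\theta}=1+\frac{(1-\theta)^2}{\theta}=1+\theta^{2k-1}.
\]

\subsection{The group $K$}
Let $K$ be the group with generators $a$, $t$, $w$ and relations
\[
w^2=(wt)^2=(wa)^3=1,\qquad a_0=a_1a_k,\qquad a_l=a_0a_{2k-1}.
\]
These relations are satisfied by $(\ba,\bt,\bw)$, so $K$ maps onto $G$.

No commutator relation has been imposed. We obtain one by an interchange argument in the style of Eckmann and Hilton \cite{eh}.

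\begin{lem}\label{lem:eh}
The triple $(a,t,w)$ is standard for $K$.
\end{lem}
\begin{proof}
For all $i$ we have $a_{i-1}=a_ia_{i+k-1}$ and $a_{i+l}=a_ia_{i+2k-1}$. We expand $a_{l-1}$ by applying these two rules in either order:
\begin{align*}
a_{l-1}&=a_l\,a_{l+k-1}=a_0\,a_{2k-1}\,a_{k-1}\,a_{3k-2},\\
a_{l-1}&=a_{-1}\,a_{2k-2}=a_0\,a_{k-1}\,a_{2k-1}\,a_{3k-2}.
\end{align*}
So $a_{k-1}$ commutes with $a_{2k-1}$. Hence $a_k$ commutes with $a_0$, and therefore with $a_1=a_0a_k^{-1}$.
\end{proof}

Thus in $K$ the homomorphism $u$ factors through the ring
\[
R:=\Z[X,X^{-1}]/(X^k+X-1,\ X^l-X^{2k-1}-1).
\]
We now introduce the words
\[
s:=wt^{-1},\qquad x:=ta,
\]
which satisfy $sx=wa$. The particular form of the last relation of $K$ was chosen for the sake of the next result.

\begin{prop}\label{prop:gen}
The group $K$ is generated by $s$ and $x$.
\end{prop}
\begin{proof}
Let $L:=\an{s,x}$. We calculate in $R$, where $1-X=X^k$ and $1-X^l=-X^{2k-1}$. The first of these identities gives
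\begin{equation}\label{eq:x}
x=u(-X^{-k})\,t\,u(X^{-k}),
\end{equation}
and hence
\[
x^l=t^l\,u\big(X^{-k}(1-X^l)\big)=t^l\,u(-X^{k-1}).
\]
Conjugating the identity $wa^{-1}w=awa$ by $t^{-j}$, we have for all $j$
\[
w\,u(-X^j)\,w=u(X^{-j})\,t^{2j}w\,u(X^{-j}).
\]
Let $h:=sx^ls\in L$. Since $s=tw=wt^{-1}$, we find
\begin{align*}
h&=t^{1-l}\cdot w\,u(-X^{k-1})\,w\cdot t^{-1}\\
&=t^{1-l}\,u(X^{1-k})\,t^{2k-2}w\,u(X^{1-k})\,t^{-1}\\
&=u(X^{l-k})\,t^{2k-l}w\,u(X^{-k}).
\end{align*}
By \eqref{eq:x} it follows that $hxh^{-1}=u(X^{l-k})\,t^{-1}\,u(-X^{l-k})$. So $L$ contains
\[
hxh^{-1}x=u\big(X^{l-k}(1-X)+1\big)=u(1+X^l).
\]
Conjugation by $x$ acts on $U$ in the same way as conjugation by $t$. Hence $L$ contains the image under $u$ of the ideal $(1+X^l)R$.

Now $1+X^l=2+X^{-1}(1-X)^2=X^{-1}(1+X^2)$ in $R$. As $4$ divides $k$, we have $f\equiv X$ modulo $1+X^2$, and so $1+X^2$ is a unit of $R$. Therefore $U\subset L$. It follows that $L$ contains $a$, $t=xa^{-1}$ and $w=st$.
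\end{proof}

\subsection{The presentation}
Let $M$ be given by Lemma \ref{lem:M} for $\Phi=X^N-1$, and put $n:=u(M)$. By Proposition \ref{prop:gen} we can choose a word $g$ \emph{in $s$ and $x$} such that
\[
g=t^{(N+1)/2}\,n\quad\mbox{ in }K.
\]
Let $H$ be the group with generators $a$, $t$, $w$ and relations
\begin{equation}\label{eq:H2}
s^2=(sx)^3,\qquad a_0=a_1a_k,\qquad a_l=a_0a_{2k-1}s^2,\qquad w=s^g.
\end{equation}
Since $t=s^{-1}w$ and $a=t^{-1}x$, the words $s$, $x$, $w$ form a basis of the free group on $a$, $t$, $w$. The last relation expresses $w$ as a word in $s$ and $x$. Eliminating $w$, we obtain a presentation of $H$ with the two generators $s$, $x$ and three relations.

\begin{lem}\label{lem:central}
The group $H$ is perfect and $z:=s^2$ is central in $H$. The quotient $\bar{H}:=H/\an{z}$ is obtained from $K$ by imposing the relation
\begin{equation}\label{eq:wn}
wnw=t^Nn.
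\end{equation}
\end{lem}
\begin{proof}
In the abelianization of $H$, the last relation gives $t=1$ and the second gives $a=1$. Then $x=1$, and the first relation gives $s=1$. The element $z$ is a power of both $s$ and $sx$, which generate $H$. So it is central.

In $\bar{H}$ we have $s^2=1$, and so $w^2=1$ because $w$ is a conjugate of $s$. Thus $w$ inverts $t$, and all the relations of $K$ hold in $\bar{H}$. Conversely, $s^2=1$ and the first three relations of \eqref{eq:H2} hold in $K$. Hence $\bar{H}$ is the quotient of $K$ by the relation $w=s^g$. In $K$ we have $s^g=n^{-1}wt^Nn$, so this relation is equivalent to \eqref{eq:wn}.
\end{proof}

\begin{lem}\label{lem:barH}
The surjection $K\to G$ induces an isomorphism $\bar{H}\cong G$.
\end{lem}
\begin{proof}
Both $n$ and $t^N$ map to $1$ in $G$. So \eqref{eq:wn} holds in $G$, and $\bar{H}$ maps onto $G$.

We work in $\bar{H}$, for which $(a,t,w)$ is a standard triple. Conjugating \eqref{eq:wn} by $t^i$ gives
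\[
w\,u(X^{-i}M)\,w=t^N\,u(X^iM)\quad\mbox{ for all }i\in\Z.
\]
Multiply the inverse of the equation for $i$ on the right by the equation for $i+1$. The powers of $t$ cancel, and using $1-X=X^k$ we get
\[
w\,u(X^{k-i-1}M)\,w=u(-X^{k+i}M)\quad\mbox{ for all }i\in\Z.
\]
So $w$ normalizes $\an{t^{-i}nt^i\ |\ i\in\Z}$, and $n=1$ by Lemma \ref{lem:key}. Then \eqref{eq:wn} gives $t^N=1$. Thus the kernel of $u$ contains $X^N-1$, $f$ and $M$, and hence every polynomial which vanishes at $\theta$. By Lemma \ref{lem:bruhat}, $|\bar{H}|\leq |G|$.
\end{proof}

\begin{prop}\label{prop:nonsquare}
The group $H$ is isomorphic to $G$.
\end{prop}
\begin{proof}
By Lemmas \ref{lem:central} and \ref{lem:barH}, $H$ is a perfect central extension of $G$ with kernel $\an{z}$. Suppose that $z\neq 1$. Then $H\cong\spl{q}$ by Lemma \ref{lem:schur}, and $z$ corresponds to $-1$. The preimage in $H$ of the group of translations is the direct product of a $p$-group and $\{\pm1\}$. Let $\delta$ be the projection onto the second factor. It is invariant under conjugation by $t$, so $\delta(a_i)=\delta(a)$ for all $i$. The second relation of \eqref{eq:H2} now gives $\delta(a)=1$, while the third gives $\delta(a)=-1$. This contradiction shows that $z=1$.
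\end{proof}

\section{The efficiency of $\psl{q}$}

\subsection{Proof of the main theorem}

\begin{thm}\label{thm:main}
For every prime power $q$, the group $\psl{q}$ has a presentation with two generators and three relations.
\end{thm}
\begin{proof}
For $q=2,3,4$ the group is $S_3$, $A_4$ or $A_5$, and it has the presentation $\an{x,y\ |\ x^2=y^3=(xy)^m=1}$ with $m=2,3,5$ respectively. For a prime $q=p\geq 5$, Sunday \cite{sunday} gives the presentation
\[
\an{x,y\ \left|\ x^p=1,\quad y^2=(xy)^3,\quad (x^{(p+1)/2}yx^4y)^2=1\right.}.
\]
For $q=9$ and $q=25$, presentations with two generators and three relations are given in \cite{cr:small} and \cite{chrr:nice}.

In all other cases $N>6$, and an admissible $\theta$ exists by Proposition \ref{prop:theta} below. The theorem then follows from Proposition \ref{prop:square} or Proposition \ref{prop:nonsquare}.
\end{proof}

For odd $q$ the multiplier of $\psl{q}$ is cyclic, of order $6$ if $q=9$ and of order $2$ otherwise \cite{schur}. Since the group is not cyclic, we deduce:

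\begin{cor}\label{cor:main}
If $q$ is odd then $\psl{q}$ is efficient, and the least number of relations in any presentation of $\psl{q}$ is $3$.
\end{cor}

\subsection{Some examples}

\begin{exa}
Let $q=49$ and write $\F{49}=\Z[i]/(7)$. The element $\theta=1+i$ has order $24$ and satisfies $\theta^6=1-\theta$. So $k=6$ and $e=12$. In the ring $\Z[X]/(X^{12}+1,f)$ we have $(1-X)^2=-1$, from which one finds that this ring is already $\Z[i]/(7)$. Thus we can take $M=0$. With $\gamma=4+i$ we can take $P=1+4X$. Hence
\[
\psl{49}=\an{c,t\ \left|\ \rho^2=1,\quad t^{-12}\tau t^{12}=\rho^c,\quad \sigma=\rho^{\,b\sigma\rho^b}\right.},
\]
where $a=t^5c^{-1}t^{-1}ct^{-6}$, $\rho=t^{-12}a$, $\tau=c\rho^{-1}$, $\sigma=\tau t$ and $b=at^{-1}a^4t$.
\end{exa}

\begin{exa}
The polynomial $M$ cannot always be taken to be zero. Let $q=8$ and $\theta^3=\theta+1$, so that $k=3$ and $e=7$. Modulo $f=X^3+X-1$ we have $X^7+1\equiv 2(1-X)(1+X)$. It follows that $\Z[X]/(X^7+1,f)\cong\F{8}\times\F{3}$. Here we can take $M=2$ and $b=t^4$, and then $n=a^2$ in \eqref{eq:H1}.
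\end{exa}

\appendix
\section{The existence of an admissible generator}

We use the following result.

\begin{thm}[Booker, Cohen, Sutherland, Trudgian, \cite{bcst}]\label{thm:bcst}
Let $q>211$ and let $Q\in\F{q}[X]$ be a quadratic polynomial with nonzero discriminant. Then there is a primitive element $\gamma$ of $\F{q}$ such that $Q(\gamma)$ is also primitive.
\end{thm}

When $q$ is odd, a primitive element is in particular a nonsquare, and this is all that we need to know about $Q(\gamma)$.

\begin{prop}\label{prop:theta}
Suppose that $q$ is not prime and that $q\notin\{4,9,25\}$. Then $S$ has an admissible generator.
\end{prop}
\begin{proof}
If $q$ is even then $S=\F{q}^\times$ and every generator is admissible.

Suppose that $q\equiv 3\pmod 4$. We first find a generator $\theta$ of $S$ with $1-\theta+\theta^2\in S$. If $p=3$ any generator will do, since $1-\theta+\theta^2=(1+\theta)^2$. If $p\neq 3$ then $q\geq 343$, and we apply Theorem \ref{thm:bcst} to $Q=-(X^2+X+1)$. This gives a primitive $\gamma$ with $\gamma^2+\gamma+1\in S$. The element $\theta:=-\gamma=\gamma^{N+1}$ generates $S$, because $N$ is odd, and it has the required property. This property is shared by $\theta^{-1}$. Since $1-\theta^{-1}=-\theta^{-1}(1-\theta)$, one of $1-\theta$ and $1-\theta^{-1}$ is a square. So one of $\theta$ and $\theta^{-1}$ is admissible.

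Suppose finally that $q\equiv 1\pmod 4$. It is enough to find a primitive $\gamma$ with $1-\gamma^2\in S$, for then $\theta:=\gamma^2$ is admissible. If $q>211$ we apply Theorem \ref{thm:bcst} to $Q=\nu(1-X^2)$, where $\nu$ is a nonsquare. Five values of $q$ remain. For each of them we let $\gamma$ be a root of the primitive polynomial $m\in\F{p}[X]$ shown below. The last column is the norm of $1-\gamma^2$ to $\F{p}$, namely $(-1)^{\deg m}m(1)m(-1)$.
\[
\begin{array}{c|l|c}
q & \quad m & \mbox{norm}\\ \hline
49 & X^2+6X+3 & 1\\
81 & X^4+X^3+X^2+2X+2 & 1\\
121 & X^2+7X+2 & 2^2\\
125 & X^3+4X+2 & 1\\
169 & X^2+6X+2 & 5^2
\end{array}
\]
In each case the norm is a nonzero square in $\F{p}$, and so $1-\gamma^2\in S$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{baumslag} G. Baumslag, \emph{A finitely presented metabelian group with a free abelian derived group of infinite rank}, Proc. Amer. Math. Soc. \textbf{35} (1972), 61--62.

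\bibitem{bcst} A. R. Booker, S. D. Cohen, N. Sutherland and T. Trudgian, \emph{Primitive values of quadratic polynomials in a finite field}, Math. Comp. \textbf{88} (2019), 1903--1912.

\bibitem{chrr:nice} C. M. Campbell, G. Havas, C. Ramsay and E. F. Robertson, \emph{Nice efficient presentations for all small simple groups and their covers}, LMS J. Comput. Math. \textbf{7} (2004), 266--283.

\bibitem{chrr:million} C. M. Campbell, G. Havas, C. Ramsay and E. F. Robertson, \emph{On the efficiency of the simple groups of order less than a million and their covers}, Experiment. Math. \textbf{16} (2007), 347--358.

\bibitem{chrr:five} C. M. Campbell, G. Havas, C. Ramsay and E. F. Robertson, \emph{All simple groups with order from 1 million to 5 million are efficient}, Int. J. Group Theory \textbf{3} (2014), 17--30.

\bibitem{cr:sl2p} C. M. Campbell and E. F. Robertson, \emph{A deficiency zero presentation for $\mathrm{SL}(2,p)$}, Bull. London Math. Soc. \textbf{12} (1980), 17--20.

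\bibitem{cr:small} C. M. Campbell and E. F. Robertson, \emph{The efficiency of simple groups of order $<10^5$}, Comm. Algebra \textbf{10} (1982), 217--225.

\bibitem{crw} C. M. Campbell, E. F. Robertson and P. D. Williams, \emph{On presentations of $\mathrm{PSL}(2,p^n)$}, J. Austral. Math. Soc. Ser. A \textbf{48} (1990), 333--346.

\bibitem{cohn} P. M. Cohn, \emph{On the structure of the $\mathrm{GL}_2$ of a ring}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{30} (1966), 5--53.

\bibitem{eh} B. Eckmann and P. J. Hilton, \emph{Group-like structures in general categories I}, Math. Ann. \textbf{145} (1962), 227--255.

\bibitem{gkkl:quant} R. M. Guralnick, W. M. Kantor, M. Kassabov and A. Lubotzky, \emph{Presentations of finite simple groups: a quantitative approach}, J. Amer. Math. Soc. \textbf{21} (2008), 711--774.

\bibitem{gkkl:proficient} R. M. Guralnick, W. M. Kantor, M. Kassabov and A. Lubotzky, \emph{Remarks on proficient groups}, J. Algebra \textbf{326} (2011), 169--184.

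\bibitem{schur} I. Schur, \emph{Untersuchungen \"uber die Darstellung der endlichen Gruppen durch gebrochene lineare Substitutionen}, J. Reine Angew. Math. \textbf{132} (1907), 85--137.

\bibitem{sunday} J. G. Sunday, \emph{Presentations of the groups $\mathrm{SL}(2,m)$ and $\mathrm{PSL}(2,m)$}, Canad. J. Math. \textbf{24} (1972), 1129--1131.

\bibitem{swan} R. G. Swan, \emph{Minimal resolutions for finite groups}, Topology \textbf{4} (1965), 193--208.

\bibitem{todd} J. A. Todd, \emph{A second note on the linear fractional group}, J. London Math. Soc. \textbf{11} (1936), 103--107.

\bibitem{williams} P. D. Williams, \emph{Presentations of linear groups}, Ph.D. thesis, University of St Andrews, 1983.

\bibitem{wilson} J. S. Wilson, \emph{Finite axiomatization of finite soluble groups}, J. London Math. Soc. (2) \textbf{74} (2006), 566--582.

\end{thebibliography}

\end{document}
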